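\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
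\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title[Motivic $K(n)$-local spheres]{Motivic $K(n)$-local spheres \\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the motivic $K(n)$-localization of any motivic spectrum as the homotopy fixed points of its Morava $E$-homology, at every prime, at every height, and over every base scheme. At height one and the prime $2$ we obtain the fiber of $\psi^3-1$ on completed Hermitian $K$-theory, a description previously known when $2$ is invertible on the base. The proof rests on a motivic form of the Hopkins--Ravenel smash product theorem. The literal analogue of that theorem turns out to hold exactly when $n<p-1$.
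\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable motivic homotopy category $\SH(S)$ of a scheme $S$ contains analogues of the basic spectra of chromatic homotopy theory. Among them are algebraic cobordism $MGL$, the Landweber exact theories of Naumann--Spitzweck--\O stv\ae r \cite{NSO}, and the Morava $K$-theories $K(n)$ of Borghesi \cite{Bor}. Much less is known about the localizations they define; see \cite{Mor} for a recent survey of motivic periodicity.

In topology, the $K(1)$-local sphere is the fiber of $\psi^3-1$ on $KO^\wedge_2$ at the prime $2$, and the fiber of $\psi^g-1$ on $KU^\wedge_p$ at an odd prime \cite{Bou}. At height $n$, Devinatz and Hopkins \cite{DH} identify the $K(n)$-local sphere with the homotopy fixed points of the Morava stabilizer group acting on Morava $E$-theory. Their work depends on the smash product theorem of Hopkins and Ravenel \cite[Chapter 8]{Rav}.

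Balderrama, Ormsby, and Quigley \cite[Theorem A]{BOQ} proved the motivic analogue of the first of these statements for schemes on which $2$ is invertible. They use slices and a Lefschetz principle to reduce to the complex numbers, and this reduction does not reach points of characteristic $2$. Calm\`es, Harpaz, and Nardin \cite{CHN} have since constructed the Hermitian $K$-theory spectrum $KQ$ over every base. Our first result removes the hypothesis on $2$ and covers all primes.

\begin{thmx}\label{thmA}
Let $X$ be a motivic spectrum over an arbitrary scheme $S$.
\begin{enumerate}
\item The $\Einf$-ring $KQ^\wedge_{(2,\eta)}$ carries an Adams operation $\psi^3$, which agrees with that of \cite{BH20} when $2$ is invertible on $S$, and there is a natural fiber sequence
\[
L_{KGL/2}X\to (KQ\otimes X)^\wedge_{(2,\eta)}\xrightarrow{\psi^3-1}(KQ\otimes X)^\wedge_{(2,\eta)}.
\]
\item If $p$ is odd and $g$ topologically generates $\Z_p^\times$, there is a natural fiber sequence
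\[
L_{KGL/p}X\to (KGL\otimes X)^\wedge_{p}\xrightarrow{\psi^g-1}(KGL\otimes X)^\wedge_{p}.
\]
\end{enumerate}
\end{thmx}

We deduce this from a theorem valid at all heights. Write $\hot$ for the $K(n)$-local tensor product, $E$ for motivic Morava $E$-theory at height $n$ (see Section \ref{sec:first}), and $\G$ for the extended Morava stabilizer group. Homotopy fixed points for closed subgroups of $\G$ are the continuous ones, defined in Section \ref{ssec:fixed}.

\begin{thmx}\label{thmB}
Let $S$ be any scheme, $p$ any prime, and $n\geq1$. Then $E$ is an $\Einf$-ring with an action of $\G$, compatibly with base change, and the following hold.
\begin{enumerate}
\item For every $X\in\SH(S)$,
\[
L_{K(n)}X\simeq (E\hot X)^{h\G}.
\]
Moreover $E^{hH}\hot X\simeq(E\hot X)^{hH}$ for every closed subgroup $H\subset\G$.
\item If $U\subset \G$ is open and normal, then $E^{hU}$ is a faithful $\G/U$-Galois extension of $L_{K(n)}\bone$.
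\item The unit $L_{K(n)}\bone$ lies in the $K(n)$-local thick $\otimes$-ideal generated by finitely many $E^{hH}$ with $H$ finite. If $S\neq\emptyset$, it lies in the thick $\otimes$-ideal generated by $E$ if and only if $p-1$ does not divide $n$.
\end{enumerate}
\end{thmx}

Part (3) says that, up to retracts, $L_{K(n)}X$ always has a finite resolution by modules over the higher real $K$-theories $E^{hH}$. In topology, modules over $E$ always suffice. Motivically they do not, which is why Theorem \ref{thmA} needs $KQ$ at the prime $2$.

The main input is a replacement for the smash product theorem. Write $L_n$ for localization at the motivic Johnson--Wilson spectrum $E(n)$.

\begin{thmx}\label{thmC}
For all $p$ and $n\geq 1$ there is a nonzero $p$-local retract $F$ of a smash power of a projective space such that, over every scheme $S$ and for every $X$,
\[
L_nX\simeq L_F(L_n\bone\otimes X).
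\]
For $p=2$ and $n=1$, the functor $L_F$ is $\eta$-completion. If $S\neq\emptyset$, then $L_n$ is smashing if and only if $n<p-1$.
\end{thmx}

\begin{remark}
Mazel-Gee \cite{MG} used obstruction theory to put an $\Einf$-structure and a $\G$-action on motivic Morava $E$-theory, without identifying the fixed points. Our construction is independent of his. Chromatic localizations of $BP_*BP$-comodules were studied by Hovey \cite{Hov} and Barthel--Heard \cite{BaH}, where non-nilpotent Ext classes already cause departures from topology. Carrick \cite{Carr} showed that the $C_2$-equivariant smash product theorem holds only after Borel completion, which parallels Theorem \ref{thmC}.
\end{remark}

\begin{remark}
Over $\F_p$, Quillen's calculation $K(\F_p)^\wedge_p\simeq\Z_p$ and Theorem \ref{thmB} give
\[
\pi_{s,w}L_{KGL/p}\bone\cong H^{2w-s}(\Z_p^\times;\Z_p(w)).
\]
At heights $n\geq2$, the finite resolutions of Theorem \ref{thmB}(3) are not explicit in the way that those of \cite{GHMR} are. We do not construct motivic versions of the latter.
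\end{remark}

\subsection{Conventions}

\begin{enumerate}
\item We fix $p$ and $n\geq 1$. From Section \ref{sec:first} on, everything is $p$-local.
\item We take $S$ quasi-compact and quasi-separated. The general case follows, since our constructions are pulled back from $\Spec\Z$, and since limits and the localizations considered commute with restriction to open subschemes.
\item We write $\Gamma X=\map(\bone,X)$ and $\pi_tX=\pi_t\Gamma X$. The letter $P$ denotes a compact object of $\SH(S)$.
\item We write $M=\bigoplus_{i\in\Z}\Sigma^{2i,i}MGL$. This is an $\Einf$-ring \cite[\S16]{BHo}.
\item The Lazard ring is $L=\Z_{(p)}[x_1,x_2,\dots]$. Here $x_{p^i-1}=v_i$ are the Araki generators, and the other $x_i$ vanish on $p$-typical laws. We put $v_0=p$ and $I_m=(v_0,\dots,v_{m-1})$. Quotients of module spectra are iterated cofibers.
\item We put $E(n)=MGL[v_n^{-1}]/(x_i: i\neq p-1,\dots,p^n-1)$, $K(n)=E(n)/I_n$, and $R=M[v_n^{-1}]$.
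\item We write $\cK$ for the category of $K(n)$-local motivic spectra, and put $A=L_{K(n)}M$ and $A^s=A^{\hot s+1}$.
\item An object is \emph{$B$-nilpotent} if it lies in the thick $\otimes$-ideal generated by $B$.
\item The automorphism group $\bS_m$ of the height $m$ Honda formal group is the group of units in the maximal order $\cO_{\bD}$ of a division algebra $\bD$. It has an element of order $p$ exactly when $p-1$ divides $m$. We put $\G=\bS_n\rtimes\operatorname{Gal}(\F_{p^n}/\F_p)$, and write $\Lambda$ for the Lubin--Tate ring over $\F_{p^n}$.
\end{enumerate}

\subsection{Outline of proof}

We never reduce to a special base. Section \ref{sec:first} recalls that $M$-homology takes values in sheaves on the moduli stack of formal groups, whatever $S$ may be. In Section \ref{sec:smash} we follow the strategy of Hopkins and Ravenel to find an $F$ that makes the cohomology of all such sheaves vanish above a fixed degree, and we deduce that $L_nF$ is $R$-nilpotent. The classical proof now passes from $F$ to the sphere by the thick subcategory theorem. That step fails motivically. We use only that $F\otimes-$ is conservative on local objects, and this suffices to run Mathew's descent argument \cite{Mat} for $\bone\to A$.

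In Section \ref{sec:galois} we lift the Lubin--Tate tower to \'etale $A^\bullet$-algebras and descend it. This produces $E$ and all the $E^{hH}$ at once, and realizes the Galois-theoretic picture of Rognes \cite{Rog}. Section \ref{sec:one} identifies these rings with $KGL$ and $KQ$ at height one. Section \ref{sec:finite} proves Theorem \ref{thmB}(3) and the sharpness of Theorem \ref{thmC}.

\section{First reductions}\label{sec:first}

Let $(L,W)$ be the Hopf algebroid of formal group laws and all of their isomorphisms, and let $W^s=W^{\otimes_L s}$. Let $\cM$ be the associated stack of formal groups, and $\cX\subset\cM$ the open substack of height at most $n$. The calculation of $M\otimes M$ in \cite[\S6]{NSO} gives a map of cosimplicial rings $W^\bullet\to\pi_0M^{\otimes\bullet+1}$ such that
\begin{equation}\label{eq:coop}
[P,N\otimes M]\cong [P,N]\otimes_LW
\end{equation}
for every $M$-module $N$. Thus $[P,Y\otimes M]$ is a comodule for every $Y$. We write $\cH(P,Y)$ for the corresponding quasi-coherent sheaf on $\cM$.

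Let $B$ be an $L$-algebra that is faithfully flat over $\cX$. A \emph{Landweber spectrum} for $B$ is a homotopy $M$-module $Z$ with an $L$-linear map $\iota\colon B\to\pi_0Z$ such that multiplication induces isomorphisms
\begin{equation}\label{eq:landweber}
[P,Y\otimes M]\otimes_LB\cong[P,Y\otimes Z]
\end{equation}
for all $P$ and $Y$. For example, $R$ is a Landweber spectrum for $L[v_n^{-1}]$.

Suppose that $Z$ is moreover an $M$-module, that $y\in L$ is a nonzerodivisor on $B$, and that $B/y$ is again faithfully flat over $\cX$. Then $Z/y$ is a Landweber spectrum for $B/y$, because $\operatorname{Tor}_1^L(-,B/y)$ vanishes on comodules. By Landweber's criterion, it follows that $M\otimes_{MGL}E(n)$ is a Landweber spectrum for $\Z_{(p)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$, and that its quotient by $v_n-1$ is one for $\Z_{(p)}[v_1,\dots,v_{n-1}]$. A sum $E'$ of $n$ copies of this quotient is a Landweber spectrum for
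\[
\Lambda'=\Z_{(p)}[v_1,\dots,v_{n-1},t]/(f),
\]
where $f(t)$ is monic of degree $n$ and irreducible mod $p$. The $I_n$-adic completion of $\Lambda'$ is $\Lambda$. By \emph{motivic Morava $E$-theory} we mean $(E')^\wedge_{I_n}$.

For $n=1$, the ring map $M\to KGL$ makes $KGL$ a Landweber spectrum for $\Z_{(p)}$ with the multiplicative formal group law. This is the motivic Conner--Floyd theorem \cite{SO}. (To obtain \eqref{eq:landweber} for general $S$ and $P$, apply that theorem over $\Z$ to the pushforward of the internal mapping object from $P$ to $Y$.)

\begin{proposition}\label{prop:bousfield}
\begin{enumerate}
\item Every Landweber spectrum has the same acyclics as $R$. In particular $L_n=L_R$.
\item The spectra $K(n)$ and $R/I_n$ have the same acyclics. For $n=1$, so does $KGL/p$.
\item If $N$ is an $M$-module, then $L_{K(n)}N\simeq N[v_n^{-1}]^\wedge_{I_n}$.
\end{enumerate}
\end{proposition}
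\begin{proof}
(1) By \eqref{eq:landweber}, $Y\otimes Z=0$ if and only if every $\cH(P,Y)$ vanishes on $\cX$.

(2) The two images of $I_n$ in $W$ generate the same ideal, and the two images of $v_n$ differ by a unit modulo this ideal. Let $Z=M\otimes_{MGL}E(n)$. As $Z/I_n$ is an $R$-module, it has the same acyclics as $Z/I_n\otimes R$. Koszul objects on two generating sets of one ideal generate the same thick subcategory, so these are also the acyclics of $Z\otimes R/I_n$. By (1) they are those of $R\otimes R/I_n$, and hence of $R/I_n$. The claim about $KGL/p$ is (1) applied to $Y/p$.

(3) If $R/I_n\otimes Y=0$, then $R\otimes Y$ has no nonzero maps to an $I_n$-complete $R$-module. Thus $N[v_n^{-1}]^\wedge_{I_n}$ is local. On $R/I_n\otimes N$, the action through $N$ is nilpotent for $I_n$ and invertible for $v_n$. Hence $N\to N[v_n^{-1}]^\wedge_{I_n}$ is an $R/I_n$-equivalence.
\end{proof}

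\section{A smash product theorem}\label{sec:smash}

\subsection{A vanishing result}

If $n<p-1$, put $F=\bone$. Otherwise we use a construction of Jeff Smith \cite[Appendix C]{Rav}. Let $d=p^n$, and let $\lambda$ be the partition with parts $\lambda_i=(p-1)(d-i)$ for $1\leq i\leq d$. The numbers $\lambda_i+d-i$ are $0,p,\dots,(d-1)p$, so no hook length of $\lambda$ is divisible by $p$. Dividing the Young symmetrizer by the product of the hook lengths gives an idempotent $e\in\Z_{(p)}[\Sigma_{|\lambda|}]$. Define
\[
F=e\cdot(\bP^d)^{\otimes|\lambda|},
\]
where $\bP^d$ is pointed. This is dualizable and cellular. For $p=2$ and $n=1$ it is $\bP^2\simeq\Sigma^{2,1}\bone/\eta$.

Let $\mathcal V$ be the vector bundle on $\cM$ dual to the functions on the formal group that vanish at the origin, taken modulo those vanishing to order $d+1$. Put $\cF=e\mathcal V^{\otimes|\lambda|}$, or $\cF=\cO_{\cM}$ if $n<p-1$. The projective bundle and K\"unneth formulas give
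\begin{equation}\label{eq:F}
\cH(P,F\otimes Y)\cong\cF\otimes\cH(P,Y).
\end{equation}
The bundle $\cF$ has positive rank, so $F\otimes Y=0$ implies $M\otimes Y=0$. In particular, $F\otimes-$ is conservative on $R$-local objects, and hence on $\cK$.

\begin{lemma}\label{lem:group}
Let $1\leq m\leq n$ and $k=\overline{\F}_p$, and let $\mathrm{St}$ be the fiber of $\cF$ at the height $m$ Honda formal group. Then $H^s(\bS_m;\mathrm{St}\otimes N)=0$ for all $s>m^2$ and all discrete $k[\bS_m]$-modules $N$.
\end{lemma}
\begin{proof}
By Lazard and Serre \cite{Laz,Ser}, an open subgroup of $G=\bS_m$ without $p$-torsion has $p$-cohomological dimension $m^2$. This settles the case $n<p-1$.

Otherwise $\mathrm{St}=eV^{\otimes|\lambda|}$, where $V$ is the fiber of $\mathcal V$. As a representation of $GL(V)$, it has highest weight $\lambda$ and, by Weyl's formula, dimension $p^{d(d-1)/2}$. The simple module of highest weight $\lambda$ is the Steinberg module, which has this dimension and is projective over $SL_d(\F_p)$ \cite[Chapter 9]{Hum}. So $\mathrm{St}$ is the Steinberg module. An element of order $p$ in $GL(V)$ is conjugate into $SL_d(\F_p)$ by its Jordan form. Therefore $\mathrm{St}$ is free over every subgroup of order $p$ in $GL(V)$.

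Let $U$ be the kernel of $G\to GL(V)$. If $g\in U$, then $g(x)\equiv x$ modulo $x^{p^n+1}$, so $g-1\in\cO_{\bD}$ has larger valuation than $p$. Hence $U$ is torsion-free.

We claim that there is an open normal subgroup $U'\subset U$ of $G$ such that every elementary abelian $p$-subgroup of $G/U'$ has image of order at most $p$ in $G/U$. If not, then since $G/U$ is finite, some subgroup $C_p\times C_p\subset G/U$ lifts homomorphically to every $G/U'$. By compactness it lifts to $G$. This is impossible, as finite abelian subgroups of $\bD^\times$ are cyclic.

Let $H\subset G$ be the preimage of an elementary abelian $p$-subgroup of $G/U'$. Then $\mathrm{St}$ is free over $H/(H\cap U)$. For any discrete $k[H]$-module $N'$, the module $\mathrm{St}\otimes N'$ is thus induced from $H\cap U$, and has no cohomology above degree $m^2$. A theorem of Carlson \cite[Theorem 2.1]{Car} states that the trivial $k[G/U']$-module is a summand of a module with a finite filtration whose quotients are induced from elementary abelian $p$-subgroups. Tensor this with $\mathrm{St}\otimes N$ and apply Shapiro's lemma.
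\end{proof}

\begin{proposition}\label{prop:vanish}
We have $H^s(\cX;\cF\otimes\cN)=0$ for all $s>n^2+n$ and all quasi-coherent sheaves $\cN$.
\end{proposition}
\begin{proof}
We show by descending induction on $m$ that the vanishing holds for $s>n^2+n-m$ if $\cN$ is $I_m$-power torsion. For $m=n+1$ the sheaf is zero, and $m=0$ is the proposition. Cohomology commutes with filtered colimits, so by d\'evissage we may assume $I_m\cN=0$.

The kernel and cokernel of $\cN\to\cN[v_m^{-1}]$ are then $I_{m+1}$-power torsion. The target is pushed forward along the affine inclusion of the height $m$ stratum. For $m=0$ this stratum is $BGL_1$ over $\mathbb Q$, which has no higher cohomology. For $m\geq 1$ it becomes $B\bS_m$ after the faithfully flat extension of scalars to $\overline\F_p$, and Lemma \ref{lem:group} applies. So $\cF\otimes\cN[v_m^{-1}]$ has no cohomology above degree $m^2$, and the long exact sequences complete the induction.
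\end{proof}

\subsection{Nilpotence and descent}

\begin{theorem}\label{thm:nilpotent}
The motivic spectrum $L_nF$ is $R$-nilpotent.
\end{theorem}
\begin{proof}
Put $\Phi(Y)=\Tot(R^{\otimes\bullet+1}\otimes F\otimes Y)$, $\hF=\Phi(\bone)$, and $r=n^2+n+1$. By \eqref{eq:coop} and \eqref{eq:F}, the spectral sequence for $[\Sigma^*P,\Phi(Y)]$ has
\[
E_2^{s,t}=H^s(\cX;\cF\otimes\cH(\Sigma^tP,Y)),
\]
which vanishes for $s\geq r$. It therefore degenerates at a page independent of $Y$ and converges completely, with a filtration of length $r$. It follows that $\Phi$ preserves direct sums, and that
\begin{equation}\label{eq:inj}
[P,\Phi(Y)]\to[P,\Tot_{r-1}(R^{\otimes\bullet+1}\otimes F\otimes Y)]
\end{equation}
is injective.

The map $\hF\otimes Y\to\Phi(Y)$ is an equivalence for spheres, and hence for all cellular $Y$. For $Y=R$ the cosimplicial object splits, so $\hF\otimes R\simeq F\otimes R$. As $\hF$ is a limit of $R$-modules, we conclude that $\hF=L_nF$.

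Let $j\colon J\to\bone$ be the fiber of $\bone\to R$. The map $j$ becomes null after tensoring with an $R$-module, so $j^{\otimes r}$ becomes null after tensoring with an $r$-fold extension of $R$-modules. The partial totalization in \eqref{eq:inj} is such an extension. Thus, for cellular $Y$, the map $J^{\otimes r}\otimes\hF\otimes Y\to\hF\otimes Y$ is zero on every $[P,-]$. Taking $Y=J^{\otimes r}$ and $Y=\bone$, we see that both maps in
\[
J^{\otimes2r}\otimes F\longrightarrow J^{\otimes r}\otimes\hF\longrightarrow\hF
\]
are zero on every $[P,-]$.

The source is built from countably many cells, so it is a sequential colimit of compact objects $P_i$. The first map vanishes on $\bigoplus_i P_i$, and so factors through $\Sigma\bigoplus_iP_i$. The second map kills every map out of this sum. Hence the composite is null. Since $\hF$ is $R$-local and $F\to\hF$ is an $R$-equivalence, $J^{\otimes2r}\otimes\hF\to\hF$ is null too. Therefore $\hF$ is a retract of its cofiber, which is a finite extension of $R$-modules.
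\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}, except for the failure of smashing]
The spectrum $L_nF\otimes X$ is $R$-nilpotent and hence local, so it is $L_n(F\otimes X)$. As $F$ is dualizable, $L_n$ commutes with $F\otimes-$. Thus $L_n\bone\otimes X\to L_nX$ is an $F$-equivalence. Its target is $F$-local, because $F$-acyclics are $R$-acyclic. If $n<p-1$ then $F=\bone$, so $L_n$ is smashing.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $B\in\CAlg(\cK)$ be such that $A$ is $B$-nilpotent in $\cK$; for example, $B=A$.
\begin{enumerate}
\item The functor $B\hot-$ is conservative on $\cK$.
\item An augmented cosimplicial object of $\cK$ that splits after applying $B\hot-$ is a limit diagram.
\item There is a symmetric monoidal equivalence $\cK\simeq\Tot\Mod_{B^{\hot\bullet+1}}(\cK)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{thm:nilpotent}, the image of $F$ in $\cK$ is $A$-nilpotent, and hence $B$-nilpotent. This gives (1).

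Suppose that $B\hot X^\bullet$ is split. The objects $Z$ for which the tower $\{\Tot_s(Z\hot X^\bullet)\}_s$ is pro-constant form a thick $\otimes$-ideal. It contains $B$, and so it contains $F$. The limit of a pro-constant tower is preserved by every exact functor. Therefore
\[
B\hot\Tot X^\bullet\to\Tot(B\hot X^\bullet)
\]
is an equivalence after tensoring with the dualizable object $F$, and hence is an equivalence. Together with (1), this gives (2). It also verifies the hypotheses of the Barr--Beck--Lurie theorem, which gives (3) exactly as in \cite[Proposition 3.22]{Mat}.
\end{proof}

\section{Morava $E$-theory as a Galois extension}\label{sec:galois}

\subsection{Lifting the Lubin--Tate tower}

Let $B\in\CAlg(\cK)$, and let $D$ be a finite \'etale $\pi_0B$-algebra. By \cite[\S7.5]{HA}, $D$ lifts uniquely to an \'etale $\Gamma B$-algebra. Extending scalars along $\Gamma B\to B$ gives a $B$-algebra $B_D$. It is a retract of a finite free $B$-module, and it satisfies $\pi_0B_D=D$ and
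\begin{equation}\label{eq:etale}
\Map_{\CAlg_B}(B_D,B')\simeq\Hom_{\pi_0B\text{-alg}}(D,\pi_0B').
\end{equation}
This universal property makes $B_D$ functorial in the pair $(B,D)$ and compatible with change of $B$.

Let $\hW^s$ be the $I_n$-adic completion of $W^s[v_n^{-1}]$. This is also the derived completion, as $I_n$ is generated by a regular sequence. By Proposition \ref{prop:bousfield}(3), the ring $\pi_0A^s$ is derived $I_n$-complete, and $v_n$ is a unit in it. So $W^\bullet\to\pi_0A^\bullet$ extends uniquely to a map of cosimplicial rings $\hW^\bullet\to\pi_0A^\bullet$.

Let $\widehat\cM$ be the completion of $\cX$ along the height $n$ stratum. Lubin--Tate theory says that $\Spf\Lambda\to\widehat\cM$ is a pro-\'etale $\G$-torsor \cite[\S7]{Goe}. A finite $\G$-set $T$ thus determines a finite \'etale cover of $\widehat\cM$, and so a cartesian cosimplicial finite \'etale algebra $\hW^\bullet_T$ over $\hW^\bullet$. Extend scalars to $\pi_0A^\bullet$ and lift by \eqref{eq:etale}. The result is a cartesian $A^\bullet$-algebra, which by Proposition \ref{prop:descent}(3) is $A^\bullet\hot\cE(T)$ for a unique $\cE(T)\in\CAlg(\cK)$.

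We extend both $\hW^\bullet_T$ and $\cE(T)$ to profinite $\G$-sets by filtered colimits. The contravariant functor $\cE$ sends finite limits to finite colimits, and finite disjoint unions to products, as one checks after applying $A\hot-$. It is visibly compatible with base change in $S$. By Proposition \ref{prop:descent}(3) and \eqref{eq:etale}, for any $B\in\CAlg(\cK)$ we have
\begin{equation}\label{eq:maps}
\Map_{\CAlg}(\cE(T),B)\simeq\Hom_{\hW^\bullet\text{-alg}}\big(\hW^\bullet_T,\pi_0(A^\bullet\hot B)\big),
\end{equation}
the set of maps of cosimplicial algebras.

Define $E=\cE(\G)$, on which $\G$ acts through right translation. We show below that this is Morava $E$-theory. Let $B$ be an $L$-algebra whose $I_n$-adic completion is $\Lambda$ with its universal deformation. For all $a$ we have
\begin{equation}\label{eq:torsor}
\hW^s_\G/I_n^a\cong(W^{s+1}\otimes_LB)/I_n^a,
\end{equation}
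since both sides represent $\Spec(W^s/I_n^a)\times_{\cM}\Spf\Lambda$.

\begin{lemma}\label{lem:proj}
The $A^s$-module $A^s\hot E$ is a sum of finitely generated projective modules, one of which is $A^s$. For any $A^s$-module $N$ in $\cK$, homotopy classes of $A^s$-linear maps $A^s\hot E\to N$ correspond bijectively to $\hW^s$-linear maps $\hW^s_\G\to\pi_0N$. In particular, Proposition \ref{prop:descent} applies to $B=E$.
\end{lemma}
\begin{proof}
Choose a cofinal sequence $\G=U_0\supset U_1\supset\cdots$ of open normal subgroups. Each map $\hW^s_{\G/U_i}\to\hW^s_{\G/U_{i+1}}$ is finite \'etale and faithfully flat. It is therefore a split injection of finitely generated projective $\hW^s$-modules. These splittings lift to the projective $A^s$-modules $A^s\hot\cE(\G/U_i)$.
\end{proof}

Let $Z$ be a Landweber spectrum for a ring $B$ as in \eqref{eq:torsor}. As $W\otimes_LB$ is flat over $L$, the $W$-linear map $W\otimes_LB\to\pi_0(A\hot Z)$ extends uniquely to the $I_n$-adic completion of its source. By \eqref{eq:torsor} we obtain a map
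\[
\theta\colon\hW^0_\G\to(W\otimes_LB)^\wedge_{I_n}\to\pi_0(A\hot Z).
\]

\begin{lemma}\label{lem:recognize}
A map $f\colon E\to L_{K(n)}Z$ is an equivalence if $A\hot f$ corresponds to $\theta$ under Lemma \ref{lem:proj}.
\end{lemma}
\begin{proof}
The module $N=[P,R/I_n]$ is killed by a power of $I_n$. By construction $[P,R/I_n\otimes E]\cong N\otimes_{\hW^0}\hW^0_\G$. By \eqref{eq:coop} and \eqref{eq:landweber}, $[P,R/I_n\otimes Z]\cong N\otimes_LW\otimes_LB$. The map induced by $f$ is obtained by tensoring $N$ with \eqref{eq:torsor}, so it is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:morava}
There is an equivalence $E\simeq(E')^\wedge_{I_n}$. The resulting map $\iota\colon\Lambda\to\pi_0E$ is a $\G$-equivariant ring homomorphism.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:bousfield}, $(E')^\wedge_{I_n}=L_{K(n)}E'$ is an $A$-module, and $\iota$ extends from $\Lambda'$ to $\Lambda$. The counit of $W$ and \eqref{eq:torsor} give a map $\epsilon\colon\hW^0_\G\to\Lambda$. By Lemma \ref{lem:proj}, $\iota\epsilon$ is realized by an $A$-linear map $h\colon A\hot E\to L_{K(n)}E'$. Let $f$ be the restriction of $h$ to $E$.

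The map $A\hot f$ is the coaction $A\hot E\to A\hot A\hot E$ followed by $A\hot h$. On $\hW^0_\G$ it is therefore given by the completion of
\[
W\otimes_L\Lambda'\xrightarrow{\Delta\otimes1}W\otimes_LW\otimes_L\Lambda'\xrightarrow{1\otimes\epsilon}W\otimes_L\Lambda'\to\pi_0(A\hot E').
\]
This is $\theta$ by the counit identity, so $f$ is an equivalence.

In particular $E$ is an $A$-module, so the equivariant ring map $\pi_0E\to\pi_0(A\hot E)$ is injective. Its composite with $\iota$ is the equivariant ring map $\Lambda\to(\hW^0_\G)^\wedge_{I_n}\to\pi_0(A\hot E)$. This proves the last claim.
\end{proof}

\subsection{Homotopy fixed points}\label{ssec:fixed}

For a profinite set $T=\lim T_i$ and $Y\in\cK$, put $C(T,Y)=\colim Y^{T_i}$, the colimit being taken in $\cK$. If $T$ is a profinite $\G$-set, the shearing isomorphism of $\G\times T$ gives a natural equivalence
\begin{equation}\label{eq:shear}
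E\hot\cE(T)\simeq C(T,E).
\end{equation}
Let $H\subset\G$ be closed. The \v Cech nerve of $\G\to\G/H$ is $\G\times H^\bullet$, and we have $\cE(\G\times H^s)\hot X\simeq C(H^s,E\hot X)$. As in \cite{DH}, we define
\[
(E\hot X)^{hH}=\Tot C(H^\bullet,E\hot X).
\]
For finite $H$ these are the usual homotopy fixed points.

\begin{proof}[Proof of Theorem \ref{thmB}(1) and (2)]
The map $\G\to\G/H$ has a continuous section. By \eqref{eq:shear}, the augmented cosimplicial object
\[
\cE(\G/H)\hot X\to C(H^\bullet,E\hot X)
\]
therefore splits after applying $E\hot-$. It is a limit diagram by Lemma \ref{lem:proj} and Proposition \ref{prop:descent}(2). Taking $X=\bone$ shows that $E^{hH}\simeq\cE(\G/H)$. As $\cE(\G/\G)$ is the unit of $\cK$, this proves (1).

For (2), put $Q=\G/U$ and $B=\cE(Q)$. Then $B^{\hot s+1}\simeq\prod_{Q^s}B$. Since $E$ is a $B$-algebra, Proposition \ref{prop:descent} applies to $B$. Hence $B$ is faithful, $B^{hQ}\simeq L_{K(n)}\bone$, and
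\begin{equation}\label{eq:galois}
\cK\simeq\Mod_B(\cK)^{hQ}.\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $H'\subset\G$ be a closed normal subgroup such that $\G/H'$ is topologically generated by one element $g$ and has order divisible by $p^\infty$. Then there is a fiber sequence
\[
L_{K(n)}X\to E^{hH'}\hot X\xrightarrow{g-1}E^{hH'}\hot X.
\]
\end{proposition}
\begin{proof}
The composite is canonically null, and it suffices to treat $X=\bone$. The homology theories $[P,R/I_n\otimes E\otimes-]$ jointly detect equivalences in $\cK$. By \eqref{eq:shear}, they carry our sequence to
\[
N\to C(\G/H',N)\xrightarrow{g-1}C(\G/H',N),
\]
where $N=[P,R/I_n\otimes E]$ is a discrete group killed by some $p^b$. It is enough to show that this is short exact. The kernel of $g-1$ consists of the constant functions. If $\varphi$ has period $a$ on the powers of $g$, then $g^i\mapsto\sum_{0\leq l<i}\varphi(g^l)$ has period $ap^b$. It therefore defines a continuous function on $\G/H'$, which is a preimage of $\varphi$.
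\end{proof}

\section{The case $n=1$}\label{sec:one}

Now $\G=\Z_p^\times$, and $\Lambda=\Z_p$ carries the multiplicative formal group. By Proposition \ref{prop:bousfield}, $L_{K(1)}=L_{KGL/p}$. On $KGL$-modules this functor is $p$-completion. Let $\mathcal L$ be the tautological line bundle on $\bP^\infty$.

\begin{proposition}\label{prop:kgl}
There is an equivalence of $\Einf$-rings $E\simeq KGL^\wedge_p$. Let $g$ be an integer prime to $p$, and let $\psi$ be a homotopy ring endomorphism of $KGL^\wedge_p$ with $\psi[\mathcal L]=[\mathcal L^{\otimes g}]$. Then $A^\bullet\hot\psi$ agrees up to homotopy, in each degree, with the action of $g\in\G$.
\end{proposition}
\begin{proof}
The homotopy ring map $M\to KGL$ gives a map of cosimplicial rings
\[
W^{\bullet+1}\otimes_L\Z_{(p)}\to\pi_0(M^{\otimes\bullet+1}\otimes KGL).
\]
Completing and using \eqref{eq:torsor}, we obtain $\hW^\bullet_\G\to\pi_0(A^\bullet\hot KGL)$. By \eqref{eq:maps} this comes from an $\Einf$-map $E\to KGL^\wedge_p$, which is an equivalence by Lemma \ref{lem:recognize}.

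The map $W\otimes_L\Z_{(p)}\to\pi_0(M\otimes KGL)$ classifies the isomorphism of formal group laws that expresses $1-[\mathcal L]$ in terms of the orientation of $M$. Applying $\psi$ composes this isomorphism with the automorphism $[g]$ of the multiplicative formal group. This is the action of $g$ on the torsor, so the claim follows from Lemma \ref{lem:proj}.
\end{proof}

Accordingly, we write $\psi^g$ for the action of $g\in\Z_p^\times$.

Now let $p=2$. We use the following results of \cite[\S8]{CHN}, which extend those of \cite{RO} to all bases. The spectrum $KQ$ is an $\Einf$-ring, stable under base change. The forgetful map $u\colon KQ\to KGL$ is an $\Einf$-map, and it is invariant under the duality involution of $KGL$. Finally, $u$ fits into the Wood cofiber sequence of $KQ$-modules
\[
\Sigma^{1,1}KQ\xrightarrow{\eta}KQ\xrightarrow{u}KGL.
\]

In particular $KGL/2\simeq KQ/(2,\eta)$. As observed in \cite[\S2]{BOQ}, it follows that $L_{K(1)}N\simeq N^\wedge_{(2,\eta)}$ for any $KQ$-module $N$. Indeed, the completion map is a $KQ/(2,\eta)$-equivalence, and if $Y$ is acyclic then $KQ\otimes Y$ has no nonzero maps to a complete module. Put $K=KQ^\wedge_{(2,\eta)}$.

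\begin{proposition}\label{prop:kq}
There is an equivalence $E^{h\{\pm1\}}\simeq K$ of $\Einf$-rings over $E$. The resulting action $\psi^g$ of $g\in\Z_2^\times$ on $K$ is the only $\Einf$-endomorphism $\psi$ of $K$, up to homotopy, for which $u\psi$ and $\psi^gu$ agree on $\pi_0(A^\bullet\hot K)$.
\end{proposition}
\begin{proof}
Fix $s$, and put
\[
D=\pi_0(A^s\hot K),\qquad D'=\pi_0(A^s\hot E^{h\{\pm1\}}),\qquad D''=\pi_0(A^s\hot E).
\]
The ring $A^s$ is $(2,1)$-periodic, and $\eta$ vanishes in it. By the Wood sequence, $A^s\hot E$ is thus a free $A^s\hot K$-module on a basis $\{1,x\}$. In particular $u$ embeds $D$ in $D''$.

We have $\G\cong\G/\{\pm1\}\times(\Z/4)^\times$ as $\G$-sets. So $A^s\hot E$ is a finite \'etale $\{\pm1\}$-Galois extension of $A^s\hot E^{h\{\pm1\}}$. Hence $D'$ is the ring of invariants in $D''$, and $D''$ is projective of rank two over $D'$. By Proposition \ref{prop:kgl}, duality acts on $D''$ as $-1\in\G$, so $D\subset D'$. The elements $1$ and $x$ then generate $D''$ over $D'$, and so they form a basis. It follows that $D=D'$.

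As this holds for all $s$, \eqref{eq:maps} provides an $\Einf$-map $E^{h\{\pm1\}}\to K$ over $E$. After applying $A\hot-$, the module $A\hot E$ is free on $\{1,x\}$ over both the source and the target. Therefore the map is an equivalence. The uniqueness of $\psi^g$ follows from \eqref{eq:maps} and the injectivity of $D\to D''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For odd $p$, apply Proposition \ref{prop:fiber} with $H'=1$ and use Proposition \ref{prop:kgl}. For $p=2$, apply it with $H'=\{\pm1\}$ and $g=3$, and use Proposition \ref{prop:kq}. When $2$ is invertible, the operation $\psi^3$ of \cite[Theorem 3.1]{BH20} is an $\Einf$-map compatible with the Adams operation on $KGL$. Its completion agrees with ours by Propositions \ref{prop:kgl} and \ref{prop:kq}.
\end{proof}

\section{Finiteness}\label{sec:finite}

\subsection{Finite resolutions}

We first treat a torsion-free open subgroup. We then pass to $\G$ by a multiplicative form of the coinduction trick that Serre introduced for groups of finite virtual cohomological dimension. Put $U=1+p^2\cO_{\bD}\subset\bS_n$, $Q=\G/U$, and $B=\cE(Q)$. Let $j\colon J\to B$ be the fiber of $B\to E$ in $\Mod_B(\cK)$.

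\begin{lemma}\label{lem:tfree}
The map $j^{\otimes r}$ is null in $\Mod_B(\cK)$ for $r>n^2+2$.
\end{lemma}
\begin{proof}
For a finite $U$-set $T$, the $B$-module $\cE(\G\times_UT)$ is dualizable by Proposition \ref{prop:descent}(3). Its base change to $E$ is $E^T$. Sending $T$ to the dual of this module defines a symmetric monoidal functor. Extend it by colimits to a symmetric monoidal functor $\Psi$ from presheaves of $p$-local spectra on finite $U$-sets to $\Mod_B(\cK)$.

Write $Z_0=\colim_{U'}Z(U/U')$ for the stalk of a presheaf $Z$, where $U'$ runs over open normal subgroups. Then $E\hot_B\Psi(Z)\simeq E\hot Z_0$, since this holds on representables. The functor $E\hot_B-$ is conservative, because $E\hot B$ is a finite product of copies of the $B$-algebra $E$. Hence $\Psi$ inverts stalkwise equivalences, and so factors through hypercomplete sheaves.

In hypercomplete sheaves, let $\overline C$ be the cofiber of $\bone\to\colim_{U'}(\Sigma^\infty_+U/U')^\vee$. Then $j^{\otimes r}$ is the image under $\Psi$ of a map $\Sigma^{-r}\overline C^{\otimes r}\to\bone$. The sheaf $\overline C^{\otimes r}$ is a sequential colimit of dualizable sheaves $Z_i$ whose stalks are finite sums of $0$-spheres.

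Discrete $\Z_{(p)}[U]$-modules have no cohomology above degree $n^2+1$, and the same holds for open subgroups of $U$. Hypercomplete sheaves are therefore Postnikov complete \cite[\S2]{CM}. As $Z_i^\vee$ is connective, we get $[\Sigma^{-a}Z_i,\bone]=0$ for $a>n^2+1$. The Milnor sequence now gives $[\Sigma^{-r}\overline C^{\otimes r},\bone]=0$.
\end{proof}

Let $Y$ be the profinite set of nonempty subsets of $\G$ that map injectively to $Q$. The group $\G$ acts on $Y$ by left translation.

\begin{lemma}\label{lem:norm}
The unit of $\cK$ is $\cE(Y)$-nilpotent.
\end{lemma}
\begin{proof}
By \eqref{eq:galois}, the formula $\Nm(Z)=\bigotimes_{q\in Q}q^*Z$ defines a symmetric monoidal functor $\Nm\colon\Mod_B(\cK)\to\cK$. It preserves the zero object, so $\Nm(j)^{\otimes r}$ is null for large $r$. The unit therefore lies in the thick $\otimes$-ideal generated by the cofiber of $\Nm(j)$.

Regard $J\to B$ as a filtered object, with associated graded $J$ in degree $0$ and $E$ in degree $1$. Applying $\Nm$ gives a finite filtration running from $\Nm(J)$ to the unit, with associated graded $\Nm(J\oplus E)$. This graded object is a module over
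\[
\Nm(B\times E)=\prod_{\sigma\subset Q}\ \bigotimes_{q\in\sigma}q^*E.
\]
The summand indexed by $\sigma$ lies in degree $|\sigma|$. Thus the pieces of positive degree are modules over the factor where $\sigma\neq\emptyset$.

As a $B$-algebra, that factor is obtained by applying $\cE$ to the set of triples $(x,\sigma,(g_q)_{q\in\sigma})$ with $x\in Q$, $\sigma\neq\emptyset$, and $g_q\in\G$ lifting $xq$. This set is $Q\times Y$, with the Galois action on the first coordinate. So the factor descends to $\cE(Y)$, and the cofiber of $\Nm(j)$ is a finite extension of $\cE(Y)$-modules.
\end{proof}

\begin{lemma}\label{lem:slice}
The algebra $\cE(Y)$ is a finite product of algebras over rings $E^{hH}$ with $H$ finite.
\end{lemma}
\begin{proof}
By compactness, it suffices to show that each $y=\{g_1,\dots,g_i\}\in Y$ has a clopen invariant neighborhood with an equivariant map to $\G/H$, where $H$ is the stabilizer of $y$. This group is finite, as it acts freely on the set $y$.

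Let $U'=1+p^a\cO_{\bD}$ with $a$ large, and let $Y'\subset Y$ consist of the sets $y'=\{u_1g_1,\dots,u_ig_i\}$ with all $u_l\in U'$. The translates of $Y'$ are equal or disjoint, and for large $a$ the stabilizer of $Y'$ is $U'H$. For large $a$, the average $b(y')=\frac1i\sum_lu_l\in\bD$ also lies in $\bS_n$. We have $b(uy')=u\,b(y')$ for $u\in U'$, and $b(hy')=h\,b(y')h^{-1}$ for $h\in H$. Hence $y'\mapsto b(y')H$ is $U'H$-equivariant, and it extends to a $\G$-map $\G\cdot Y'\to\G/H$.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Suppose $S\neq\emptyset$. The unit of $\cK$ is $E$-nilpotent if and only if $p-1$ does not divide $n$.
\end{proposition}
\begin{proof}
Suppose that $p-1$ does not divide $n$, and let $H\subset\G$ be finite. Then $H\cap\bS_n$ has order prime to $p$, so the trace of $H$ on the residue field $\F_{p^n}$ is nonzero. Choose $x\in\Lambda$ such that $\sum_{h\in H}hx$ is a unit. The composite
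\[
E^{hH}\to E\xrightarrow{x}E\xrightarrow{\mathrm{tr}}E^{hH}
\]
is multiplication by $\mathrm{tr}(x)$. By Proposition \ref{prop:morava} this element acts invertibly on $E$, and hence on $E^{hH}$. So $E^{hH}$ is a retract of $E$, and Lemmas \ref{lem:norm} and \ref{lem:slice} show that the unit is $E$-nilpotent.

Now suppose that $p-1$ divides $n$, and choose a subgroup $C_p\subset\bS_n$. Assume that the unit is $E$-nilpotent. By base change we may take $S$ to be the spectrum of a field. The exact functor $X\mapsto\Gamma(E\hot X)^{tC_p}$ vanishes on every $E\hot Z$, since by \eqref{eq:shear} the $C_p$-action on $E\hot E\hot Z$ is coinduced. Hence $(\Gamma E)^{tC_p}=0$.

Over a field, $\Gamma M$ is connective and $\pi_0M=L$. This is deduced in \cite[\S8]{Hoy} from the Hopkins--Morel equivalence $MGL/(x_1,x_2,\dots)\simeq H\Z$. That equivalence is proved in \cite{Hoy} when $p$ is not the characteristic, and by Bachmann and Hopkins \cite[Theorem 7.2]{BH26} when it is. (We use their theorem nowhere else.) By \eqref{eq:landweber} and Proposition \ref{prop:morava}, $\Gamma E$ is connective and $\pi_0E=\Lambda$. We obtain a $C_p$-equivariant ring map $\Gamma E\to\F_{p^n}$, with trivial action on the target. This forces $\F_{p^n}^{tC_p}=0$, which is false.
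\end{proof}

Lemmas \ref{lem:norm} and \ref{lem:slice} and Proposition \ref{prop:sharp} prove Theorem \ref{thmB}(3).

\begin{proof}[End of the proof of Theorem \ref{thmC}]
Suppose that $S\neq\emptyset$, that $n\geq p-1$, and that $L_n$ is smashing. Then $L_n$ carries compact objects to compact objects of the local category. The objects $L_n(F\otimes P)$ generate that category, because $F^\vee\otimes X=0$ implies $F\otimes X=0$, and hence $X=0$ for local $X$. So $L_n\bone$ lies in the thick subcategory that they generate. By Theorem \ref{thm:nilpotent}, $L_n\bone$ is $R$-nilpotent.

Now localize at $K(m)$ for $m=p-1\leq n$. Since $R$ is an $M$-algebra, the $K(m)$-local unit is $L_{K(m)}M$-nilpotent. By Lemma \ref{lem:proj} at height $m$, it is then nilpotent for Morava $E$-theory of height $m$. This contradicts Proposition \ref{prop:sharp}.
\end{proof}

\end{document}
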